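\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fI}{\mathfrak{i}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hM}{\hat{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
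\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Rolling Manifolds: Simultaneous Controllability\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider any finite number of complete Riemannian manifolds of dimension $n\geq2$ which roll together, without spinning or slipping, under a single control. We prove that if every two of them form a completely controllable system, then the reachable sets of the whole family are those of the problem in which slipping is allowed. It follows that pairwise controllability implies simultaneous controllability when $n\neq4,8$. In dimensions $4$ and $8$ there is exactly one further obstruction. It involves three of the manifolds, and it does occur. In dimension three we obtain an explicit global list of all non controllable families, which extends the local classification of Chitour and Kokkonen for two manifolds. We also show that the holonomy group of a rolling distribution is $m$-transitive for every $m$ as soon as it is $2$-transitive. Finally, we solve the controllability problem for the rolling of a manifold against any manifold of lower dimension.
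\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with Riemannian manifolds $M_1,\dots,M_k$ which roll together under one control. They are smooth, connected, oriented and complete, and they have the same dimension $n\geq 2$ until Section \ref{sec:diff}. Following \cite{CK}, we write $(R)$ for the problem in which both spinning and slipping are excluded, and $(NS)$ for the one in which only spinning is excluded. For a concrete picture, draw a curve on a table and roll several convex bodies along it. Each body ends with some point of contact and some heading. The system is \emph{completely controllable} if all these data, together with the end point of the curve, can be prescribed at once.

The case $k=2$ has been much studied. Two surfaces form a completely controllable system unless their universal coverings are isometric as oriented surfaces \cite[Chapter 24]{AS}; see also \cite{BH}. In higher dimension, Grong \cite{Grong} gave sufficient conditions in terms of curvature, and rolling against a space form is governed by a holonomy group \cite{CK,CK12,CGK,CGKM}. In dimension three, Chitour and Kokkonen \cite[Theorems 7.1 and 7.2]{CK}, \cite{CK16} classified the non open orbits locally. Near the points of an open dense subset of such an orbit, the two manifolds are isometric, or carry matching contact structures, or are warped products with related warping functions. The global structure is left open in \cite{CK}. For $k>2$, there are results on balls of different radii \cite{BB} and on generic ensembles of control systems \cite{ABS,ASar}. They do not decide the question for a given family of metrics.

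We now describe our results. Sections \ref{sec:not} and \ref{sec:tools} fix the notations and lift the problem to the frame bundles. Section \ref{sec:main} contains the main result, Theorem \ref{th:main}: an orbit of $(R)$ whose projections to all pairs of manifolds are open is an open subset of an orbit of $(NS)$. The latter is given by the holonomy groups. As a consequence, the family is completely controllable if and only if
\begin{itemize}
\item[(i)] every pair $(M_i,M_j)$ is completely controllable, and
\item[(ii)] in case $n=4$ or $n=8$, there are no three members whose universal coverings are, respectively, a Riemannian product, a manifold with a nonzero parallel self-dual $n/2$-form, and a manifold with a nonzero parallel anti-self-dual $n/2$-form.
\end{itemize}
Condition (ii) reflects the trialities of the quaternions and the octonions, and it does not follow from (i). For instance, let $n=4$, let $M_1$ have a parallel unit vector field $e$, and let $M_2,M_3$ have K\"ahler structures $J_+,J_-$ of opposite orientations. Then $\la J_+e,J_-e\ra$ is a first integral involving all three manifolds. We also characterize the openness of an orbit for two manifolds, which gives a criterion for arbitrary $k$ and $n$ (Corollary \ref{cor:criterion}). Applied to several copies of one manifold, the theorem shows that a $2$-transitive rolling holonomy group is $m$-transitive for all $m$.

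Section \ref{sec:3D} treats dimension three. Theorem \ref{th:3D} lists all non controllable families, of any size, in terms of the global geometry of their members. No analyticity or genericity is assumed.

In Section \ref{sec:diff} we roll $M$ against a manifold of lower dimension $\hat n<n$, and prove that $(R)$ is completely controllable exactly when $(NS)$ is. A local result for $(n,\hat n)=(3,2)$ is in \cite[Section 8]{CK} and \cite{MKC}.

Several ideas are borrowed. The lift to frame bundles is that of \cite{BH,Grong}. The question whether pairs determine the family is modelled on Ribet's lemma for products of perfect Lie algebras \cite{Ribet} and on pairwise independent joinings in ergodic theory \cite{dJR}. The first half of Proposition \ref{pr:finite} adapts Abel's elimination method from web geometry \cite{PP}. The second half is a form of Tanaka's finiteness theorem for pseudo-product structures \cite{Tanaka}, proved by propagating jets along chains as in CR geometry \cite{BER}. Proposition \ref{pr:gauge} uses the idea of the normalizer fibration of a homogeneous space.

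Three questions are not settled here. We do not determine all the orbits when some pair is not controllable. We do not make the common factors of Corollary \ref{cor:criterion} explicit for $n\geq4$. We do not treat the case $n<\hat n$, for which see \cite{MCKW}.

\section{Notations}\label{sec:not}

We put $V=\R^n$, $\fo=\so(n)$ and $\fs=V\oplus\fo$, with their standard scalar products, and identify $\fo$ with $\Lambda^2V$ by $(v\wedge w)z=\la w,z\ra v-\la v,z\ra w$. The annihilator of a subspace $U$ is written $U^\circ$.

Let $F(M)$ be the bundle of oriented orthonormal frames $u:V\to T_xM$. Read in the frame $u$, the holonomy algebra is a subalgebra $\hol(u)\subset\fo$, and the curvature is a symmetric map $R_u:\fo\to\fo$, equal to $c\,\mathrm{id}$ for constant curvature $c$. For $a=v+A\in\fs$, the vector field $a^*$ on $F(M)$ is the sum of the horizontal field projecting to $uv$ and of the generator of the right action of $\exp(tA)$. These fields are complete, and we use them to identify every tangent space of $F(M)$ with $\fs$. For $\sigma\in\fo$, let $W_\sigma$ be the vertical field with value $R_u\sigma$ at $u$. The structure equations read
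\begin{equation}\label{eq:str}
[A^*,B^*]=[A,B]^*,\qquad [A^*,v^*]=(Av)^*,\qquad [v^*,w^*]=-W_{v\wedge w},
\end{equation}
for $A,B\in\fo$ and $v,w\in V$. They imply
\begin{equation}\label{eq:equiv}
[A^*,W_\sigma]=W_{[A,\sigma]}.
\end{equation}
The warped product $(\R\times S,\,dt^2+f(t)^2g_S)$ is written $\R\times_fS$.

\section{State Space, Invariant Foliations and Holonomy}\label{sec:tools}

\subsection{The Control Problems}

\begin{definition}
The \emph{state space} of $M_1,\dots,M_k$, $k\geq2$, is the quotient
\[
Q=Q(M_1,\dots,M_k)=\big(F(M_1)\times\dots\times F(M_k)\big)/\SO(n)
\]
by the diagonal action. An absolutely continuous curve in $Q$ is admissible for $(NS)$ if it is represented by frames $u_i(t)$ which are parallel along their base curves $x_i(t)$. It is admissible for $(R)$ if, in addition, the vector $u_i(t)^{-1}\dot x_i(t)$ does not depend on $i$.
\end{definition}

For $k=2$, the isometry $u_2u_1^{-1}$ identifies these problems with those of \cite{CK}. The reachable sets are called orbits. Since $Q$ is connected, complete controllability means that all orbits are open.

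The dimension of an orbit does not change when we pass to coverings. In the proofs we therefore take each $M$ simply connected and replace $F(M)$ by its universal covering $X$. For $n\geq3$, the group $\Spin(n)$ acts on $X$, transitively on each fiber $X_x$ of $X\to M$.

We regard $a^*$ as a single vector field on the disjoint union of all the spaces $X$ that occur, including those of the space forms. Let $\Gamma$ be the group generated by the flows of the $a^*$, $a\in\fs$. Let $\ff$ be the Lie algebra generated by the fields $\gamma_*a^*$, $\gamma\in\Gamma$. Both act diagonally on $X_1\times\dots\times X_k$. The word \emph{invariant} refers to $\Gamma$. Invariant tensors and distributions are preserved by $\ff$.

The orbits of $(R)$ are the images of the $\Gamma$-orbits $P\subset X_1\times\dots\times X_k$, and have the same codimension. By the Orbit Theorem \cite[Chapter 5]{AS}, the tangent space at $p=(u_1,\dots,u_k)$ is
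\[
T_pP=\ff(p)=\{(\xi(u_1),\dots,\xi(u_k))\mid\xi\in\ff\}.
\]
The orbit of $(NS)$ lifts to the product of the holonomy bundles, moved by the diagonal rotations. Its conormal space at $p$ is thus
\begin{equation}\label{eq:NS}
\Big\{(\nu_1,\dots,\nu_k)\ \Big|\ \nu_i\in(V\oplus\hol(u_i))^\circ,\ \textstyle\sum_i\nu_i=0\Big\}.
\end{equation}

Two remarks will be used throughout. First, $\Gamma$ is transitive on each $X$, so an invariant family of tangent subspaces has constant dimension. Second, let $\pi:P\to X$ be a smooth map from a connected manifold on which the $a^*$ have complete lifts, depending linearly on $a$. The time one flows for small $a$ trivialize $\pi$ locally. Hence $\pi$ is a fiber bundle, and its fibers are connected because $X$ is simply connected.

\subsection{Invariant Foliations}

We identify a foliation with its tangent distribution.

\begin{lemma}\label{le:fol}
Let $D$ be an invariant foliation of codimension $d$ on $X$, and put $\fk_u=D_u\cap\fo$.
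\begin{itemize}
\item[(i)] A field of $\ff$ which is tangent to a leaf at one point is tangent to it everywhere. In particular, $D_u\subset\fs$ is constant along the leaves and stable under $\ad\fk_u$, and $\fk_u$ is a subalgebra.
\item[(ii)] If $d>0$, the closed set where $\fk_u=\fo$ has empty interior.
\item[(iii)] The line bundle $\Lambda^dD^\circ$ has a nowhere vanishing invariant section.
\end{itemize}
Moreover, the fields $W_\sigma$ preserve the volume of the fibers $X_x$.
\end{lemma}

\begin{proof}
The fields of $\ff$ preserve $D$, so they project to the local leaf spaces. This gives the first statement of (i). The others follow by applying it to the fields $a^*$, $a\in D_u$, and taking brackets along the leaf. If $\fo\subset D$ on an open set, then $V\subset D$ there by \eqref{eq:str}. This proves (ii).

Fix $u$ and $\sigma$. The field $W_\sigma-(R_u\sigma)^*\in\ff$ is vertical and vanishes at $u$. Its linearization $\ell_\sigma$ at $u$ therefore maps $\fs$ into $\fo$ and preserves $D_u$. By \eqref{eq:equiv},
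\[
\ell_\sigma(A)=R_u[A,\sigma]-[A,R_u\sigma],\qquad A\in\fo.
\]
Let $\fl$ be either $\fo$ or $\fk_u$, with orthonormal basis $(\sigma_j)$. Then $\ell_\sigma(\fl)\subset\fl$, and
\[
\operatorname{tr}(\ell_\sigma|_\fl)=\sum_j\la R_u[\sigma_j,\sigma],\sigma_j\ra=\la\sigma,y\ra,
\qquad y=\sum_j[R_u\sigma_j,\sigma_j]=\sum_j\ell_{\sigma_j}(\sigma_j)\in\fl.
\]
For $\sigma\in\fl$ this is the trace of the product of a symmetric and a skew-symmetric endomorphism of $\fl$, so it vanishes. Hence $y=0$. It follows that, for every $\sigma$, the map $\ell_\sigma$ is traceless on $\fo$, on $\fs$ and on $D_u$. The fields $A^*$, $A\in\fo$, are Killing fields for the metric of $X$ induced by $\fs$. Therefore $W_\sigma$ preserves the volume of the fibers, and also a unit section $\omega$ of $\Lambda^dD^\circ$. Such a section exists because $X$ is simply connected.

Write $\mathcal L_\xi\omega=\delta(\xi)\omega$ for $\xi\in\ff$, and define a one-form $h$ by $h(a^*)=\delta(a^*)$. It vanishes on vertical vectors, and
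\[
dh(a^*,b^*)=\delta([a^*,b^*])-h([a^*,b^*]).
\]
This is zero by \eqref{eq:str}, since $\delta(W_\sigma)=0$. So $h=d\psi$, and $e^{-\psi}\omega$ is invariant.
\end{proof}

\subsection{Rolling Against Space Forms}\label{ss:forms}

For the space form of curvature $c$, the space $X$ is a Lie group and the $a^*$ are its left invariant fields. Its Lie algebra $\fg_c$ is $\fs$, with the bracket obtained from \eqref{eq:str} by putting $W_\sigma=c\sigma^*$. Restriction to this group gives a surjective homomorphism $\varphi_c:\ff\to\fg_c$. Its kernel $\fI_c$ is an invariant ideal, which contains the fields $W_\sigma-c\sigma^*$. For any $M$ we obtain an invariant foliation
\[
\fh_c(u)=\{\xi(u)\mid\xi\in\fI_c\}\subset\fs=\fg_c.
\]
The tangent space of an orbit for $M$ and the space form consists of the pairs $(\xi(u),\varphi_c(\xi))$. It contains the diagonal, so it contains $(0,a)$ exactly when $a\in\fh_c(u)$. Thus $\fh_c(u)$ is the holonomy algebra for the rolling against the space form, in the sense of \cite[Section 6]{CK}. We use the following known facts, for $M$ complete and simply connected.
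\begin{itemize}
\item[(H$_0$)] The algebra $\fh_0(u)$ is the affine holonomy algebra. It projects onto $\hol(u)$, and it contains $V$ if $\hol(u)$ is irreducible \cite[Section IV.7]{KN}.
\item[(H$_+$)] For $c>0$, the algebra $\fh_c(u)\subset\so(n+1)$ is the holonomy algebra of the Riemannian cone over $(M,cg)$ \cite[Section 3]{CGKM}. It is zero if it is reducible \cite{Gallot,CK12}.
\item[(H$_-$)] If $\fh_{-1}(u)\neq\so(n,1)$, then it is reducible, and $M$ is either $\R\times_{e^{t}}S$ or a warped product $\mathbb H^l\times_{\cosh\rho}S$. Here $1\leq l\leq n$, and $\rho$ is the distance to a point of $\mathbb H^l$ \cite{CGK}. Other negative values of $c$ follow by scaling.
\end{itemize}

\begin{definition}
A \emph{$c$-relation} at $p=(u_1,\dots,u_k)$ is a covector $\nu=(\nu_1,\dots,\nu_k)$ with $\nu_i\in\fh_c(u_i)^\circ$ and $\sum_i\nu_i=0$ in $\fs^*$.
\end{definition}

\begin{lemma}\label{le:rel}
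One has $\fI_c+\fI_{c'}=\ff$ for $c\neq c'$. Every $c$-relation annihilates $\ff(p)$. Conversely, suppose that $\nu$ annihilates $\ff(p)$ and that $\nu_i\in\fh_{c_i}(u_i)^\circ$ for some numbers $c_i$. Then, for each $c$, the components $\nu_i$ with $c_i=c$, completed by zeros, form a $c$-relation.
\end{lemma}

\begin{proof}
The ideal $\varphi_c(\fI_{c'})$ contains $(c-c')\fo$, so it is all of $\fg_c$. This is the first claim. Take finitely many distinct values of $c$. For $c\neq0$ the algebra $\fg_c$ is perfect, and iterated brackets show that the intersection of the other ideals $\fI_{c'}$ maps onto $\fg_c$. At most one of the values is zero, so $\ff\to\bigoplus_c\fg_c$ is onto.

Since $\xi-\varphi_c(\xi)^*\in\fI_c$, we have $\nu_i(\xi(u_i))=\nu_i(\varphi_{c_i}(\xi))$ for $\nu_i\in\fh_{c_i}(u_i)^\circ$. The two remaining claims follow.
\end{proof}

\section{Study of the Simultaneous Rolling Problem}\label{sec:main}

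\subsection{Statement of the Results and Proof Strategy}

\begin{definition}
Let $n=4$ or $n=8$. Three members of the family, with distinct indices, form an \emph{exceptional triple} if the universal covering of the first is a Riemannian product, that of the second has a nonzero parallel self-dual $n/2$-form, and that of the third has a nonzero parallel anti-self-dual $n/2$-form. In the other dimensions no triple is called exceptional.
\end{definition}

\begin{theorem}\label{th:main}
Let $M_1,\dots,M_k$ be complete Riemannian manifolds of dimension $n\geq2$. Let $\cO\subset Q$ be an orbit of $(R)$ whose projection to $Q(M_i,M_j)$ is open for all $i\neq j$. Then:
\begin{itemize}
\item[(i)] $\cO$ is an open subset of an orbit of $(NS)$;
\item[(ii)] $\cO$ is open in $Q$ if and only if the family contains no exceptional triple.
\end{itemize}
\end{theorem}

An orbit of $(NS)$ is connected and is partitioned by orbits of $(R)$. The theorem therefore has the following consequence.

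\begin{corollary}\label{cor:main}
If $(R)$ is completely controllable for every pair $(M_i,M_j)$, then $(R)$ and $(NS)$ have the same orbits in $Q$. The family is completely controllable for $(R)$ if and only if every pair is and there is no exceptional triple.
\end{corollary}

In particular, any number of complete surfaces can be controlled simultaneously, provided that their oriented universal coverings are pairwise non isometric. The exceptions cannot be removed.

\begin{proposition}\label{pr:ex}
For $n=4$ and for $n=8$, there is an exceptional triple in which every pair is completely controllable.
\end{proposition}

The proof of the theorem has three steps. We first show that the covectors conormal to an orbit only see a finite-dimensional quotient of $\ff$ on each $X_i$. We then prove that such a quotient differs from a quotient of some $\fg_c$ only by an abelian ideal, and deduce that the conormal covectors are sums of $c$-relations. Finally, we determine the $c$-relations from Berger's list.

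\subsection{The Foliations Attached to an Orbit}

For later use we allow slightly larger orbits. Fix a Lie algebra $\fa$ of Killing fields of $M_k$; it is zero except in Section \ref{sec:diff}. The lifts of these fields to $X_k$ are complete and commute with $\Gamma$. Let $P\subset X_1\times\dots\times X_k$ be an orbit of the fields $a^*$ together with $\fa$, and let $\cN$ be its conormal bundle. The projections $\pi_i:P\to X_i$ are fiber bundles with connected fibers. Put $\cE_i=\ker d\pi_i$.

The component $\nu_i$ of a local section $\nu$ of $\cN$ can be differentiated along $\cE_i$, because on a fiber of $\pi_i$ it takes values in a fixed cotangent space of $X_i$. Consider the span of the covectors
\begin{equation}\label{eq:der}
Y_1\cdots Y_l\,\nu_i,\qquad 0\leq l\leq r,
\end{equation}
where $\nu$ is a local section of $\cN$ and the $Y_j$ are local sections of $\cE_i$. These spans are preserved by a group acting transitively on $P$, so they are vector bundles. Fix $r$ such that they have stopped growing, for all $i$. They are then constant along the fibers of $\pi_i$, and hence equal to $\pi_i^*C_i^\circ$ for an invariant distribution $C_i$ on $X_i$.

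The space $C_i^\circ$ at $u$ is spanned by all the $\nu_i$ at the points of $\pi_i^{-1}(u)$. The sections of $C_i$ are therefore the vector fields of $X_i$ which, regarded as fields on the product, are tangent to $P$. So $C_i$ is a foliation, and the fields of $\fa$ are tangent to $C_k$.

\begin{definition}
An invariant foliation $C$ of $X$ has \emph{finite type} if the ideal of the fields of $\ff$ which are tangent to $C$ has finite codimension.
\end{definition}

\begin{proposition}\label{pr:finite}
All the $C_i$ have finite type in each of the following cases:
\begin{itemize}
\item[(a)] $\cE_i+\cE_j=TP$ for all $i\neq j$;
\item[(b)] $k=2$ and $\cE_1+\cE_2$ is bracket generating on $P$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\xi\in\ff$ and $p\in P$. Let $o_i$ be the order of vanishing of $\xi\bmod C_i$ at $u_i$. Let $m_i$ be the least order of vanishing at $p$ of the functions $\nu_i(\xi)$, where $\nu$ runs over the local sections of $\cN$. We have $(Y_1\cdots Y_l\nu_i)(\xi)=Y_1\cdots Y_l(\nu_i(\xi))$, and the covectors \eqref{eq:der} span $\pi_i^*C_i^\circ$. Since $\xi$ is tangent to $P$, we obtain
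\begin{equation}\label{eq:ord}
o_i\leq m_i\leq o_i+r,\qquad \sum_i\nu_i(\xi)=0\ \text{ on }P.
\end{equation}

(a) Suppose that $m=\min_im_i$ is finite. We claim that $m<m_0=(k-1)(r+1)^2$. We may assume that $\nu_1(\xi)$ has order exactly $m$ for some $\nu$. Let $q_i$ be the Taylor term of degree $m$ of $\nu_i(\xi)$, a homogeneous polynomial on $T_pP$. Then $q_1\neq0$ and $\sum_iq_i=0$.

In coordinates $(x,y)$ centered at $p$ with $\pi_i(x,y)=x$, the function $\nu_i(\xi)$ is $O(|x|^{m-r})$ by \eqref{eq:ord}. Hence $q_i$ has degree at most $r$ in $y$. In the algebra of constant coefficient differential operators on $T_pP$, let $I_i$ be the ideal generated by $\cE_i|_p$, let $I_0$ be the ideal generated by $T_pP$, and let $I$ be the annihilator of $q_1$. Since $I_i^{r+1}$ annihilates $q_i$,
\[
I_1^{r+1}\subset I,\qquad \prod_{j\geq2}I_j^{r+1}\subset I.
\]
By hypothesis $I_0=I_1+I_j$ for each $j\geq2$. Hence $I_0^{(k-1)(r+1)}\subset I_1+I$, and so $I_0^{m_0}\subset I$. This proves the claim.

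Let $\mathfrak j$ be the ideal of those $\xi\in\ff$ for which all the $o_i$ are infinite at $p$. By the claim, $\mathfrak j$ is also defined by the conditions $o_i\geq m_0$. Thus $\ff/\mathfrak j$ is a finite-dimensional space of jets. If $\Phi_t$ is the flow of $a^*$, the class $J(t)$ of $(\Phi_t)_*\xi$ in this space solves the linear equation $\dot J=-\ad(a^*)J$. So $\mathfrak j$ is invariant, and its elements are tangent to each $C_i$ everywhere.

(b) Now $m_1=m_2$. At every point of $P$, the orders $o_1$ and $o_2$ are therefore both infinite, or both finite with $|o_1-o_2|\leq r$. So $o_1$ is constant on the fibers of $\pi_1$, and varies by at most $2r$ on a fiber of $\pi_2$. By the Chow--Rashevskii theorem, any two points of $P$ are joined by a finite chain of curves, each lying in a fiber of $\pi_1$ or $\pi_2$. Moreover, for some $l$, the chains of at most $l$ curves issued from $p$ reach a set with nonempty interior. If $o_1>2rl$ at $p$, then $\xi\bmod C_1$ vanishes on an open set. The orders $o_1,o_2$ are then infinite at some point, and hence at every point. So a finite jet determines $\xi$ modulo $C_1$ and modulo $C_2$.
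\end{proof}

\subsection{Foliations of Finite Type}

\begin{lemma}\label{le:gen}
Let $\fg$ be the quotient of $\ff$ by the annihilator of a finite-dimensional invariant space of smooth functions on $X$, or by the ideal of fields tangent to a foliation of finite type. Then the image of $\fI_c$ in $\fg$ is the ideal $\fn$ generated by the elements $W_\sigma-c\sigma^*$.
\end{lemma}

\begin{proof}
The image of $\fI_c$ contains $\fn$. The flow of $a^*$ acts on $\fg$ and on $\fg_c$ by $\exp(-t\ad a)$. So $\fn$ is invariant, and the homomorphism $\psi:\fg_c\to\fg/\fn$, $a\mapsto a^*$, commutes with $\Gamma$. Hence $\psi\circ\varphi_c$ agrees with the projection $\ff\to\fg/\fn$ on the generators $\gamma_*a^*$. That projection therefore vanishes on $\fI_c$.
\end{proof}

\begin{lemma}\label{le:fun}
Let $n\geq3$, and let $\cU$ be a finite-dimensional invariant space of smooth functions on $X$. Then $\fI_c$ annihilates $\cU$ for some $c$.
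\end{lemma}

\begin{proof}
Fix $x\in M$, and let $\cU_x$ be the space of restrictions of $\cU$ to the compact fiber $X_x$. By Lemma \ref{le:fol}, the fields $\sigma^*$ and $W_\sigma$ act on $\cU_x$ by operators which are skew-symmetric for the $L^2$ product. An orthonormal basis of $\cU_x$ therefore maps $X_x$ onto a $\Spin(n)$-orbit $\Sigma$ in a Euclidean space, and carries these fields to Killing fields $\bar\sigma$, $\bar W_\sigma$ of $\Sigma$.

Let $(\sigma_j)$ be an orthonormal basis of $\fo$ adapted to its simple ideals. The symmetry of $R_u$ says that $\sum_jW_{\sigma_j}\wedge\sigma_j^*$ vanishes at every point. By Lemma \ref{le:killing}, the relation $\sum_j\bar W_{\sigma_j}\wedge\bar\sigma_j=0$ holds in the exterior square of the space of Killing fields of $\Sigma$. The nonzero $\bar\sigma_j$ are linearly independent, so by Cartan's lemma the corresponding $\bar W_{\sigma_j}$ lie in their span.

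Let $\fo'$ be a simple ideal of $\fo$. The simple ideals are absolutely irreducible and pairwise inequivalent as $\fo$-modules. So \eqref{eq:equiv} and Schur's lemma give a number $t(x)$ such that
\begin{equation}\label{eq:t}
(W_\sigma-t(x)\sigma^*)f=0\ \text{ on }X_x,\qquad f\in\cU,\ \sigma\in\fo'.
\end{equation}
If $\fo'$ acts trivially on $\cU_x$, this holds with $t(x)=0$, by \eqref{eq:equiv} and $\fo'=[\fo',\fo']$. Otherwise $t(x)$ is the quotient of an eigenvalue of $\sum\sigma_j^*W_{\sigma_j}$ by a nonzero eigenvalue of $\sum(\sigma_j^*)^2$, where the sums run over a basis of $\fo'$ and the operators act on $\cU$. Thus $t$ takes finitely many values. By continuity, \eqref{eq:t} holds with one value $t$ on a nonempty open set.

A function of $\cU$ is analytic along the flow lines of each $a^*$. If it vanishes on an open set, it therefore vanishes on all $\Gamma$-translates of that set, that is, everywhere. So $W_\sigma=t\sigma^*$ on $\cU$ for $\sigma\in\fo'$.

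For $n\neq4$ the algebra $\fo$ is simple, and Lemma \ref{le:gen} concludes the proof. For $n=4$ we have $W_\sigma=(c\sigma+c'\star\sigma)^*$ on $\cU$, where $\star$ is the Hodge operator. The Jacobi identity for $e_1^*,e_2^*,e_3^*$ gives $3c'e_4^*=0$ on $\cU$. If $c'=0$ we conclude as before. If not, all the $v^*$ annihilate $\cU$, and hence so do all the $W_\sigma$. Then $\fI_0$ annihilates $\cU$.
\end{proof}

\begin{proposition}\label{pr:gauge}
Let $C$ be an invariant foliation of finite type on $X$. There are a number $c$ and invariant sections $z_1,\dots,z_l$ of $TX/C$, $l\geq0$, with the following properties.
\begin{itemize}
\item[(i)] Every $\xi\in\fI_c$ is equal, modulo $C$, to $\sum_\alpha f^\alpha z_\alpha$, where the functions $f^\alpha$ are annihilated by $\fI_c$ and are constant on the leaves of $C$.
\item[(ii)] If $\fI$ is a finite intersection of ideals $\fI_{c'}$, one of which is $\fI_c$, then $[\ff,\fI]$ and $\fI_c$ have the same image in the sections of $TX/C$.
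\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $C$ has codimension $d>0$. Let first $n\geq3$. With the invariant section $\omega$ of Lemma \ref{le:fol}, the functions $\omega(\eta_1,\dots,\eta_d)$, $\eta_j\in\ff$, span a finite-dimensional invariant space $\cU_1$. Its annihilator $\mathfrak m$ is an invariant ideal of $\ff$. Differentiating $\omega(\eta,\eta_2,\dots,\eta_d)$ along $\xi\in\mathfrak m$, we find
\begin{equation}\label{eq:norm}
\xi\in\mathfrak m,\quad\eta\in\ff,\quad\eta(u)\in C_u\quad\Longrightarrow\quad[\xi,\eta](u)\in C_u.
\end{equation}

The fields of $\ff$ vanishing at $u$ act linearly on $T_uX/C_u$. Let $Z_u$ be the subspace which they annihilate. By the Orbit Theorem, the $\Gamma$-orbit in $TX/C$ of a vector of $Z_u$ is a bundle over $X$ with discrete fibers. These fibers are connected, so the orbit is an invariant section. Hence the bundle $Z$ has a frame $z_1,\dots,z_l$ of invariant sections.

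By \eqref{eq:norm}, each $\xi\in\mathfrak m$ is of the form $\sum f^\alpha z_\alpha$ modulo $C$. As the $z_\alpha$ are invariant,
\begin{equation}\label{eq:br}
[\eta,\xi]\equiv\sum_\alpha(\eta f^\alpha)\,z_\alpha\mod C,\qquad\eta\in\ff.
\end{equation}
Together with \eqref{eq:norm}, this shows that the $f^\alpha$ are constant on the leaves. As $\xi$ varies, they span a finite-dimensional invariant space $\cU_2$. Lemma \ref{le:fun}, applied to $\cU_1+\cU_2$, gives $c$ such that $\fI_c\subset\mathfrak m$ and (i) holds.

Let $\fg$ and $\fn$ be the images of $\ff$ and $\fI_c$ modulo $C$. The ideal $\fn$ is abelian by \eqref{eq:br}, and $[\fg,\fn]=\fn$ by Lemma \ref{le:gen} and \eqref{eq:equiv}. For $c'\neq c$ we have $\ff=\fI_c+\fI_{c'}$, and so $[\fI_{c'},\fn]=\fn$. Iterating this identity gives (ii).

Let now $n=2$, let $\kappa$ be the Gaussian curvature and let $\sigma=e_1\wedge e_2$. It is enough to show that $\kappa$ is constant, since $\fI_\kappa$ then vanishes on $X$. If it is not, Lemma \ref{le:fol} gives an open set on which $d\kappa\neq0$ and $\sigma^*$ is nowhere tangent to $C$. For $u$ in this set, the field $(\kappa-\kappa(u))\sigma^*\in\ff$ is tangent to the leaf of $u$, so $\kappa$ is constant on that leaf. On this set, $\xi\kappa$ therefore depends only on $\xi\bmod C$. But $\xi=(\ad W_\sigma)^{4j}v^*$ gives $\xi\kappa=\kappa^{4j}\,v^*\kappa$. For a suitable $v$ these functions are linearly independent, which contradicts finite type.
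\end{proof}

We return to the orbit $P$.

\begin{proposition}\label{pr:conormal}
Suppose that each $C_i$ has finite type, and let $c_i$ be given by Proposition \ref{pr:gauge}. Assume moreover:
\begin{itemize}
\item[$(*)$] if smooth functions $f_i$ on $X_i$ are annihilated by $\fI_{c_i}$ and $\sum_if_i\circ\pi_i=0$ on $P$, then all the $f_i$ are constant.
\end{itemize}
Then $\nu_i\in\fh_{c_i}(u_i)^\circ$ for every $p\in P$, every $\nu\in\cN_p$ and every $i$.
\end{proposition}

\begin{proof}
Let $\xi\in\fI=\bigcap_i\fI_{c_i}$, and write $\xi\equiv\sum_\alpha f_i^\alpha z_{i\alpha}$ modulo $C_i$. Define
\[
f_i=\sum_\alpha\nu_i\big(z_{i\alpha}(u_i)\big)\,f_i^\alpha,
\]
a linear combination with constant coefficients. For $\gamma\in\Gamma$, the transported covector $\gamma\cdot\nu$ belongs to $\cN_{\gamma p}$, so it annihilates $\xi$. Since the $z_{i\alpha}$ are invariant, this reads $\sum_if_i(\gamma u_i)=0$. The function $f_k$ is constant along $\fa$, because $\fa$ is tangent to $C_k$. Hence $\sum_if_i\circ\pi_i=0$ on all of $P$, and the $f_i$ are constant by $(*)$.

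By \eqref{eq:br}, we get $\nu_i([\eta,\xi](u_i))=(\eta f_i)(u_i)=0$ for all $\eta\in\ff$. So $\nu_i$ annihilates $[\ff,\fI]$, and therefore $\fI_{c_i}$, by Proposition \ref{pr:gauge}(ii).
\end{proof}

\subsection{Relations between Holonomy Algebras}

The factorizations of compact Lie groups are classified in \cite{On}. For holonomy algebras, invariant tensors give a direct argument.

\begin{lemma}\label{le:tensor}
Let $U_1,\dots,U_s$ be nontrivial irreducible finite-dimensional modules over a finite-dimensional Lie algebra $\fg$, with a nonzero $\fg$-invariant multilinear form $T$ on their product. If each subalgebra $\fl_i\subset\fg$ annihilates a nonzero vector $y_i\in U_i$, then the spaces $\fl_i^\circ\subset\fg^*$ are linearly dependent.
\end{lemma}

\begin{proof}
Otherwise $\fg^s$ is the sum of the diagonal and of $\bigoplus\fl_i$. Let $G$ be the simply connected group of $\fg$. The analytic function $T(g_1y_1,\dots,g_sy_s)$ is constant near the identity of $G^s$, and hence everywhere. Differentiating in $g_1$ and using irreducibility, we get $T=0$.
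\end{proof}

In particular, if $\fl_1+\fl_2=\fg$, the two subalgebras cannot both annihilate a nonzero vector in one nontrivial irreducible module with an invariant scalar product of any signature. A reducible subalgebra of $\so(N)$ annihilates a nonzero traceless symmetric tensor. So two reducible subalgebras never span $\so(N)$.

\begin{lemma}\label{le:berger}
Let $\fl_1,\dots,\fl_s$, $s\geq3$, be proper subalgebras of $\so(N)$, each of which is the holonomy algebra of a Riemannian manifold, complete or not. Suppose that $\fl_i+\fl_j=\so(N)$ for $i\neq j$. Then $s=3$ and $N\in\{4,8\}$. One of the algebras is reducible, and the other two annihilate, respectively, a nonzero self-dual and a nonzero anti-self-dual $N/2$-form.
\end{lemma}

\begin{proof}
At most one algebra is reducible, so at least two are irreducible, and $N\geq4$. By the Berger--Simons theorem \cite[Chapter 10]{Besse}, a proper irreducible holonomy algebra is $\fg_2\subset\so(7)$, or $\mathfrak{spin}(7)\subset\so(8)$, or is contained in the holonomy algebra of an irreducible symmetric space of nonconstant curvature. We say that it has symmetric type in the last case, which includes the K\"ahler and quaternionic K\"ahler algebras. It then annihilates the Weyl tensor of the symmetric space, which is nonzero because that space is Einstein.

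For $N\geq5$ the Weyl tensors form an irreducible module, so at most one algebra has symmetric type. This leaves $N=4,7,8$. Cartan's list contains no irreducible symmetric space of dimension $7$ and nonconstant curvature. Also, $\fg_2$ annihilates a nonzero vector of the irreducible module $\Lambda^3\R^7$, so it cannot occur twice. Hence $N\neq7$.

For $N=4$ and $N=8$, the lists of Berger and Cartan show that a proper irreducible holonomy algebra is K\"ahler, quaternionic K\"ahler, $\mathfrak{spin}(7)$, or the adjoint representation of $\mathfrak{su}(3)$. Suppose that the last one occurs. Another of the algebras is then $\mathfrak{spin}(7)$, so $\mathrm{SU}(3)$ acts transitively on $\Spin(8)/\Spin(7)=S^7$. The isotropy group has dimension one, which contradicts $\pi_2(S^7)=0$.

Thus every irreducible $\fl_i$ annihilates a nonzero $N/2$-form, and with it its self-dual and anti-self-dual parts. The two modules $\Lambda^{N/2}_\pm$ are irreducible, so each serves for at most one index $i$. The lemma follows.
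\end{proof}

\begin{proposition}\label{pr:rel}
Suppose that $\fh_c(u_i)+\fh_c(u_j)=\fg_c$ for all $c$ and all $i\neq j$. Then all $c$-relations at $p$ with $c\neq0$ are zero, and the $0$-relations are the covectors \eqref{eq:NS}. There is a nonzero one if and only if the family contains an exceptional triple.
\end{proposition}

\begin{proof}
A nonzero relation has at least three nonzero components, and so involves at least three proper subalgebras.

For $c>0$, one of them is reducible by Lemma \ref{le:berger}, and hence zero by (H$_+$). Its sum with another proper subalgebra is not $\fg_c$, a contradiction.

For $c<0$, it suffices by Lemma \ref{le:tensor} to show that a proper algebra $\fh_c(u)$ annihilates a nonzero traceless symmetric tensor on $\R^{n,1}$. By (H$_-$), it preserves a proper nondegenerate subspace or a null line. The first case is clear. In the second, the line extends to a parallel line bundle in $TM\oplus\R$ for the rolling connection. The curvature of that connection takes its values in $TM$ \cite[Section 6.2]{CK}, and $TM$ contains no null line. The line bundle is therefore flat. So $\fh_c(u)$ annihilates a null vector $y$, and hence $y\otimes y$.

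For $c=0$, we have $\hol(u_i)+\hol(u_j)=\fo$, so at most one $\hol(u_i)$ is reducible. By (H$_0$), all components of a relation but at most one vanish on $V$. Their sum is zero, so they all do, and we obtain \eqref{eq:NS}. If that space is nonzero, Lemma \ref{le:berger} and de Rham's theorem give an exceptional triple.

Conversely, apply Lemma \ref{le:tensor} to an exceptional triple, with the form
\[
T(B,\alpha_+,\alpha_-)=\sum_{a,b}B_{ab}\,\la\iota_{e_a}\alpha_+,\iota_{e_b}\alpha_-\ra
\]
on $S^2_0V\times\Lambda^m_+\times\Lambda^m_-$, where $n=2m$. This form is nonzero: it equals $n$ for $B=\mathrm{diag}(1_m,-1_m)$ and $\alpha_\pm=e_1\wedge\dots\wedge e_m\pm e_{m+1}\wedge\dots\wedge e_n$.
\end{proof}

\subsection{Proofs of Theorem \ref{th:main} and Proposition \ref{pr:ex}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $P$ be a $\Gamma$-orbit over $\cO$. The maps $(\pi_i,\pi_j)$ are submersions, so $\cE_i+\cE_j=TP$. By Proposition \ref{pr:finite}, the $C_i$ have finite type. By Lemma \ref{le:rel} applied to the pairs, the hypothesis of Proposition \ref{pr:rel} holds at every point of $P$.

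We check $(*)$. For functions $f_i$ as in $(*)$, the covector $(df_1,\dots,df_k)$ is conormal to $P$. By Lemma \ref{le:rel} and Proposition \ref{pr:rel}, it belongs to the space \eqref{eq:NS} at every point. If $n\neq4,8$, that space is zero and we are done.

If $n=4$ or $8$, we know at least that each $f_i$ is constant along horizontal curves. Fix $p\in P$ and put $F_i(g)=f_i(u_ig)$ for $g\in\Spin(n)$. Then $\sum F_i=0$, and $F_i$ is left invariant under the compact connected subgroup $H_i$ with Lie algebra $\hol(u_i)$. For $i\neq j$ we have $\hol(u_i)+\hol(u_j)=\fo$. So $\Spin(n)$ is transitive on the product of $H_i\backslash\Spin(n)$ and $H_j\backslash\Spin(n)$, and the Haar measure projects to the product measure. The $F_i$ are therefore pairwise independent random variables. Their variances add up to that of their sum, which is zero. Hence the $f_i$ are also constant on the fibers, and $(*)$ holds.

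By Proposition \ref{pr:conormal} and Lemma \ref{le:rel}, the space $\cN_p$ is spanned by the $c$-relations. By Proposition \ref{pr:rel}, it is the conormal space \eqref{eq:NS} of the orbit of $(NS)$, and it is zero exactly when there is no exceptional triple.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ex}]
Write $n=2m$. Let $M_2$ be $\mathbb{CP}^m$, with a K\"ahler metric which is flat on one open set and equal to the Fubini--Study metric on another. Such a metric is obtained by cutting off, in a small ball, the terms of order at least four of the potential $\log(1+|z|^2)$. Let $M_1=\R\times S^{n-1}$, where the metric of the sphere contains a round cap and a Euclidean ball of radius larger than the diameter of $M_2$. The holonomy groups of $M_1$ and $M_2$ are $\SO(n-1)$ and $\mathrm U(m)$.

For $n=4$, let $M_3$ be the Fubini--Study plane $\mathbb{CP}^2$ with the reversed orientation. For $n=8$, let $M_3$ be the Bryant--Salamon manifold with holonomy $\Spin(7)$ \cite{BS}, which is complete, simply connected and analytic. By triality, $\SO(8)/\mathrm U(4)$ is the Grassmannian of oriented planes in a half-spin module. For one orientation of $M_3$, its holonomy group acts on that module by the spin representation, and hence transitively on the Grassmannian. We choose that orientation. The holonomy groups of $M_2$ and $M_3$ are also transitive on $S^{n-1}$. So in both dimensions $\hol(u_i)+\hol(u_j)=\fo$ for all frames and all $i\neq j$. The triple is exceptional by Lemma \ref{le:berger}.

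Let $i<j$. Every orbit of the pair $(M_i,M_j)$ has a point $(u_i,u_j)$ with two properties: $M_i$ is flat near the contact point, and $M_j$ is locally isometric there to $M'$, where $M'$ is $M_3$ if $j=3$ and the Fubini--Study space if $j=2$. For $j=3$ this holds because the orbit projects onto $M_i$. For $(i,j)=(1,2)$, start at the center of the Euclidean ball and roll along a minimizing geodesic of $M_2$ into the Fubini--Study region.

At such a point, the iterated brackets of the $a^*$ are those of the analytic pair $(\R^n,M')$. By the Hermann--Nagano theorem and (H$_0$), their span contains $0\oplus(V\oplus\hol(u_j))=0\oplus\fh_0(u_j)$. A conormal covector $(\nu,-\nu)$ of our orbit therefore has $\nu\in\fh_0(u_j)^\circ$. Evaluating it on $\fI_0$ gives $\nu\in\fh_0(u_i)^\circ$ as well, so $\nu=0$. All orbits of the pair are thus open.
\end{proof}

\subsection{Consequences for Controllability}

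It remains to say when the orbit of a pair is open.

\begin{definition}
The manifolds $M_i$ and $M_j$ have a \emph{common factor} along $P$ if there are invariant foliations $D_i$ of $X_i$ and $D_j$ of $X_j$, of positive codimension, with the same pull-back to $P$.
\end{definition}

The projection of $P$ to $X_i\times X_j$ is then not open, since $(a,0)$ is tangent to it only if $a\in D_i$.

\begin{proposition}\label{pr:pair}
Let $k=2$. At least one of the following holds.
\begin{itemize}
\item[(A)] There is a common factor along $P$. In that case, at every point of $P$, the subspaces $D_1(u_1)$ and $D_2(u_2)$ of $\fs$ are equal, and they contain $\fa(u_2)$ and the image of $R_{u_1}-R_{u_2}$.
\item[(B)] There is a number $c$ such that every covector of $\cN$ is a $c$-relation.
\end{itemize}
\end{proposition}

\begin{proof}
The iterated brackets of $\cE_1+\cE_2$ span an involutive distribution, of constant rank by homogeneity. Suppose that it is not $TP$. It contains the connected fibers of both projections, so it is the pull-back of invariant foliations $D_1$ and $D_2$. The vectors $(a,a)$, $a\in\fs$, are tangent to $P$, which gives $D_1(u_1)=D_2(u_2)$. The vectors $(0,\fa(u_2))$ and $(0,R_{u_2}\sigma-R_{u_1}\sigma)$ are tangent to $P$ too, which gives the inclusions.

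Suppose that the distribution is $TP$. Then the $C_i$ have finite type by Proposition \ref{pr:finite}. Condition $(*)$ holds, because a function annihilated by $\cE_1$ and $\cE_2$ is constant. Proposition \ref{pr:conormal} and Lemma \ref{le:rel} give (B), with $\cN=0$ if $c_1\neq c_2$.
\end{proof}

Together with Theorem \ref{th:main}, this yields a criterion for all $k$ and $n$.

\begin{corollary}\label{cor:criterion}
The $\Gamma$-orbit $P$ of $(u_1,\dots,u_k)$ fails to be open if and only if one of the following occurs:
\begin{itemize}
\item[(i)] two of the manifolds have a common factor along $P$;
\item[(ii)] $\fh_c(u_i)+\fh_c(u_j)\neq\fg_c$ for some $c$ and some $i\neq j$;
\item[(iii)] the family contains an exceptional triple.
\end{itemize}
\end{corollary}

The theorem also gives information on a single pair $(M,\hM)$. Rolling along the loops of $M$ at a point $x_0$ defines a group $G(M,\hM)$ of diffeomorphisms of the fiber $F(\hM)$ of $Q(M,\hM)\to M$. This is the holonomy group of the rolling distribution, and complete controllability means that it is transitive.

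\begin{corollary}\label{cor:trans}
In every dimension, if $G(M,\hM)$ is $2$-transitive, then it is $m$-transitive for every $m$.
\end{corollary}

\begin{proof}
Let $Q_m$ be the open subset of $Q(M,\hM,\dots,\hM)$, with $m$ copies of $\hM$, where the $m$ frames of $\hM$ are distinct. It is connected and is a union of orbits. The group is $m$-transitive exactly when $Q_m$ is a single orbit. If $Q_2$ is a single orbit, every orbit in $Q_m$ has open projections to the pairs. If there were an exceptional triple, the holonomy algebra of $\hM$ would annihilate a nonzero vector of $S^2_0V$ or of $\Lambda^{n/2}_\pm$. By Lemma \ref{le:tensor}, the pair $(\hM,\hM)$ would then have no open orbit, a contradiction. So all orbits in $Q_m$ are open, by Theorem \ref{th:main}.
\end{proof}

\section{Simultaneous Rolling in 3D}\label{sec:3D}

\subsection{Statement of the Results}

\begin{theorem}\label{th:3D}
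Let $M_1,\dots,M_k$, $k\geq2$, be complete Riemannian manifolds of dimension three. The problem $(R)$ is not completely controllable if and only if the universal coverings $M$, $\hM$ of two of them satisfy one of the following conditions:
\begin{itemize}
\item[(a)] there is an orientation preserving isometry $M\to\hM$;
\item[(b)] for one constant $\beta\neq0$, each of them carries a unit vector field $E$ with $\nabla_YE=\beta\,E\times Y$ for all $Y$;
\item[(c)] $M=\R\times_fS$ and $\hM=\R\times_f\hat S$, with the same function $f:\R\to(0,\infty)$;
\item[(d)] $M=\R\times_{e^{at}}S$ and $\hM=\R\times_{\cosh at}\hat S$ for some $a>0$.
\end{itemize}
Here $S$ and $\hat S$ are complete surfaces. If none of (b), (c), (d) holds for a pair, in either order, then the non open orbits in $Q(M,\hM)$ are the graphs of the differentials of the isometries in (a).
\end{theorem}

Condition (b) says that the two manifolds are Sasakian after the same rescaling, with contact structures inducing the same sign of orientation. It is the global and oriented form of the class $\mathcal M_\beta$ of \cite{CK}. Conditions (c) and (d) are excluded as soon as one of the two coverings is compact.

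\begin{corollary}
Let $M$ and $\hM$ be complete, simply connected and of dimension three. The group $G(M,\hM)$ is $m$-transitive for all $m$ if and only if the following three conditions hold: there is no orientation preserving isometry $M\to\hM$; the identity is the only orientation preserving isometry of $\hM$; and $\hM$ is not a warped product $\R\times_f\hat S$.
\end{corollary}

\begin{proof}
Assume the three conditions. The field in (b) is a nonzero Killing field, so (b), (c), (d) are excluded for both $(M,\hM)$ and $(\hM,\hM)$. The only non open orbit of these two pairs is therefore the graph of the identity of $\hM$. By Theorem \ref{th:main}, all orbits in $Q_m$ are open. Conversely, if one of the conditions fails, then some orbit in $Q_2$ has a non open projection to a pair. For a warped product, this follows from the invariant set given for (c) below.
\end{proof}

\subsection{Proof of Theorem \ref{th:3D}}

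By Corollary \ref{cor:main}, we only have to consider two simply connected manifolds $M$ and $\hM$. We write $(v,w)$ for the element of $\fs$ with $V$-part $v$ and $\fo$-part $z\mapsto w\times z$. For a unit vector field $E$ we put $e=u^{-1}E$.

\subsubsection{The Conditions Are Obstructions}

Consider a rolling curve, and let $v=u^{-1}\dot x=\hat u^{-1}\dot{\hat x}$. In case (a), the graph of the differential of the isometry is an orbit. In case (b) we have $\dot e=\beta\,e\times v$, and likewise for $\hat e$, so $\la e,\hat e\ra$ is constant. On a warped product, with $E=\partial_t$,
\[
\dot t=\la e,v\ra,\qquad \dot e=\frac{f'(t)}{f(t)}\,\big(v-\la v,e\ra e\big).
\]
In case (c), the set $\{t=\hat t,\ e=\hat e\}$ is therefore invariant. In case (d), both warping functions satisfy $f''=a^2f$. The derivatives of $fe$ and $f'$ along the curve are then $f'v$ and $a^2\la fe,v\ra$. So $a^2\la fe,\hat f\hat e\ra-f'\hat f'$ is a nonconstant first integral.

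For the converse, let $P$ be a non open orbit. We treat the two cases of Proposition \ref{pr:pair}.

\subsubsection{Case of a Holonomy Relation}

In case (B), we have $\fh_c(u)+\fh_c(\hat u)\neq\fg_c$ for some $c$, so both algebras are proper.

If $c=0$, both manifolds are reducible by (H$_0$), and (c) holds with $f=1$.

If $c=-a^2<0$, we use (H$_-$). For $l\geq2$, the warped product given there is hyperbolic $3$-space, which is also of the form $\R\times_{e^{at}}S$. So each manifold is a warped product over $\R$ with warping function $e^{at}$ or $\cosh at$, and (c) or (d) holds.

If $c>0$, then $\fg_c=\so(4)$ is the sum of the two ideals $\{(v,\beta v)\}$, $\beta=\pm\sqrt c$. By (H$_+$), each of our two algebras is zero, $\mathfrak{su}(2)$ or $\mathfrak u(2)$. In the last two cases it contains one ideal and centralizes a nonzero element of the other. Since their sum is proper, they do not contain different ideals. So each centralizes a nonzero element of one and the same ideal $\{(v,\beta v)\}$. On each manifold, the holonomy principle extends this element to a map $y=(e,\beta e):X\to\fg_c$ with $b^*y=-[b,y]$ for all $b\in\fs$. For $b\in\fo$, this says that $e$ defines a vector field $E$. For $b\in V$, it gives $\nabla_YE=\beta\,E\times Y$. The length of $E$ is then constant, and (b) holds.

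\subsubsection{Case of a Common Factor}

In case (A), write $D$ for both foliations and put $\fk=D\cap\fo$. If $R_u=R_{\hat u}$ on all of $P$, the orbit is the graph of the differential of an isometry. This is the Cartan--Ambrose--Hicks theorem, in the form given in \cite[Section 5.3]{CK}, and we are in case (a).

Assume now that $R_u\neq R_{\hat u}$ somewhere. The subalgebra $\fk$ of $\so(3)$ has dimension $0$, $1$ or $3$, and it contains the image of $R_u-R_{\hat u}$. By Lemma \ref{le:fol}(ii), there is a nonempty open subset of $P$ on which $R_u\neq R_{\hat u}$ and $\dim\fk=1$.

Over any open subset of $M$ where $\dim\fk=1$, we have $\fk_u=\R(0,e)$ for a unit vector field $E$, defined locally up to sign. The field $u\mapsto(0,e(u))$ is tangent to $D$, and so is its bracket with $v^*$. This gives
\[
(v\times e,\ u^{-1}\nabla_{uv}E)\in D_u,\qquad v\in V.
\]
So $u^{-1}\nabla_{uv}E$ is the unique vector $w\perp e$ with $(v\times e,w)\in D_u$. It vanishes for $v=e$. Since $D_u$ is stable under the rotations about $e$, the map $v\mapsto w$ commutes with them. Therefore
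\begin{equation}\label{eq:E}
\nabla_YE=\lambda\,\big(Y-\la Y,E\ra E\big)+\beta\,E\times Y,
\end{equation}
where the numbers $\lambda,\beta$ depend only on the subspace $D_u\subset\fs$ and on $e$. The same holds on $\hM$. The projection of $D_u$ to $V$ contains $e^\perp$, so $D$ has rank $3$ or $4$.

\medskip
\emph{Rank $4$.} In this case $\fk\neq0$ everywhere. Also $\fk\neq\fo$ everywhere, since $\fs$ has no $\fo$-submodule of dimension $4$. So $E$ is globally defined on the simply connected manifold $M$. The leaves project onto open subsets of $M$, and $\lambda,\beta$ are constant along them, so $\lambda$ and $\beta$ are constant. With a suitable sign for $\hat E$, the constants on $\hM$ are the same. From $\operatorname{curl}E=2\beta E$ and $\operatorname{div}E=2\lambda$ we get $\beta\lambda=0$. If $\beta\neq0$, then (b) holds. If $\beta=0$, then $E$ is the gradient of a function $t$, and its flow identifies $M$ with $\R\times_{e^{\lambda t}}S$. The same is true of $\hM$, and (c) holds.

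\medskip
\emph{Rank $3$.} Wherever \eqref{eq:E} applies, the leaves project to integral surfaces of $E^\perp$, so $\beta=0$. Fix $(u,\hat u)\in P$ with $R_u\neq R_{\hat u}$ and $\fk=\R(0,e)$. Let $L$ and $\hat L$ be the leaves through $u$ and $\hat u$, and let $\Phi_t$ be the flow of $(e,0)^*$. This flow commutes with $(0,e)^*$. So $\fk$ contains $(0,e)$ along all the leaves $\Phi_t(L)$ and $\Phi_t(\hat L)$. For each $t$, these two leaves define the same subspace $D(t)\subset\fs$.

Let $I$ be the largest open interval around $0$ on which $D(t)\neq\fo$. For $t\in I$, the projection of $D(t)$ to $V$ is a plane stable under the rotations about $e$, so it is $e^\perp$. Let $S$ be the quotient of $L$ by the free circle action generated by $(0,e)^*$. Projecting $\Phi_t|_L$ to $M$ defines a smooth map $\psi:\R\times S\to M$. On $I\times S$ it is a local diffeomorphism, over its image we have $\dim\fk=1$, and $\psi_*\partial_t=E$ is orthogonal to the images of the slices. By \eqref{eq:E}, on $I\times S$,
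\[
\psi^*g=dt^2+f(t)^2g_S,\qquad f'=\lambda(t)f,\quad f(0)=1.
\]
The same construction on $\hM$ gives $\hat S$ and $\hat\psi$, with the same $I$ and the same $f$. The leaf $L$ is complete in the metric of $X$, and $g_S$ is a constant multiple of the quotient metric. So $S$ is complete, and likewise $\hat S$.

Let $\kappa$ and $\hat\kappa$ be the Gaussian curvatures of $S$ and $\hat S$ at the classes of $u$ and $\hat u$. By the curvature formulas for warped products, the difference of the curvature operators at $\Phi_t(u,\hat u)$ has norm
\[
|\kappa-\hat\kappa|\,/\,f(t)^2,\qquad t\in I.
\]
Taking $t=0$ shows that $\kappa\neq\hat\kappa$. Suppose that $I$ has a finite end point $t_0$. Then $D(t_0)=\fo$, so $\psi(t_0,\cdot)$ is constant and $f(t)\to0$ as $t\to t_0$. The norm above is then unbounded, although the rolling curve is defined for all $t$. This is impossible, so $I=\R$.

Now $\psi$ and $\hat\psi$ are local isometries defined on complete manifolds. They are coverings, and hence isometries. Condition (c) holds, and the proof is complete.\qed

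\section{Rolling Against a Space of Lower Dimension}\label{sec:diff}

Let $\dim M=n>\hat n=\dim\hM\geq2$. As in \cite[Section 8]{CK}, a state is a linear surjection $A:T_xM\to T_{\hat x}\hM$ which is isometric on $(\ker A)^\perp$. The problem $(NS)$ requires $A$ to be parallel, and $(R)$ requires in addition that $\dot{\hat x}=A\dot x$.

\begin{theorem}\label{th:diff}
Let $M$ and $\hM$ be complete, with $\dim M>\dim\hM$, and let $H$ and $\hat H$ be their restricted holonomy groups. The following are equivalent:
\begin{itemize}
\item[(i)] $(R)$ is completely controllable;
\item[(ii)] $(NS)$ is completely controllable;
\item[(iii)] $H\times\hat H$ acts transitively on the Stiefel manifold of the states over a point $(x,\hat x)$.
\end{itemize}
In particular, if $H=\SO(n)$, then $(R)$ is completely controllable for every complete $\hM$ of lower dimension. For $(n,\hat n)=(3,2)$, it fails to be so exactly when the universal covering of $M$ is a Riemannian product.
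\end{theorem}

\begin{proof}
We may take both manifolds simply connected. Clearly (i) implies (ii). The orbit of $A$ for $(NS)$ meets the fiber over $(x,\hat x)$ in $\hat HAH$, so (ii) and (iii) are equivalent.

Assume (iii). Then $H$ is transitive on the Grassmannian of $\hat n$-planes of $T_xM$, and so it is irreducible. Put $l=n-\hat n$ and $M'=\hM\times\R^l$, and let $\fa$ be the algebra of Killing fields of the factor $\R^l$. Composition with the projection $M'\to\hM$ makes $Q(M,M')$ a principal $\mathrm{SE}(l)$-bundle over the state space, and maps the rolling distribution onto the rolling distribution. It suffices therefore to prove that every orbit $P$ of the fields $a^*$ together with $\fa$ is open. At each point $(u,u')$ of $P$, condition (iii) gives
\begin{equation}\label{eq:span}
V+\hol(u)+\hol(u')+\fa(u')=\fs.
\end{equation}
Fix a parallel unit field on $\R^l$, and let $e\in V$ be its expression in the frame $u'$. Then $e\in\fa(u')$. We apply Proposition \ref{pr:pair}.

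In case (A), we have $e\in D_1(u)$. Let $h$ belong to the holonomy group at $u$. Rolling along a suitable loop takes $u$ to $uh$ and leaves $e$ unchanged. Rotating both frames by $h^{-1}$, we reach a point of $P$ over $u$ at which $e$ is replaced by $he$. So $he\in D_1(u)$, and by irreducibility $V\subset D_1(u)=D_2(u')$. This holds at every point of $P$, so the leaves of both foliations contain the holonomy bundles. By \eqref{eq:span} we get $D_1(u)=\fs$, a contradiction.

So (B) holds, and a conormal covector has the form $(\nu,-\nu)$, where $\nu$ annihilates $\fh_c(u)+\fh_c(u')+\fa(u')$. For $c=0$, this space is $\fs$ by (H$_0$) and \eqref{eq:span}. For $c\neq0$, the algebra $\fh_c(u')$ contains $(R_{u'}-c)(e\wedge v)=-c\,e\wedge v$ for all $v\in V$. These elements generate $\fo$, and this holds for every $u'$. By Lemma \ref{le:fol}(ii), $\fh_c(u')=\fs$. In both cases $\nu=0$, and $P$ is open.
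\end{proof}

\appendix

\section{A Lemma on Killing Fields}

\begin{lemma}\label{le:killing}
Let $\mathcal K$ be the space of Killing fields of a connected Riemannian manifold. The natural map from $\Lambda^2\mathcal K$ to the bivector fields is injective.
\end{lemma}

\begin{proof}
Use normal coordinates $x$ at a point. Write $\mathcal K=\mathcal K_0\oplus\mathcal K_1$, where $\mathcal K_1$ consists of the fields vanishing at that point. These are linear fields $x\mapsto Ax$ with $A$ skew-symmetric, while $\mathcal K_0$ injects into the tangent space. Let $\tau_0+\tau_1+\tau_2$ lie in the kernel, with $\tau_0\in\Lambda^2\mathcal K_0$, $\tau_1\in\mathcal K_0\otimes\mathcal K_1$ and $\tau_2\in\Lambda^2\mathcal K_1$. Evaluation at $x=0$ gives $\tau_0=0$.

The terms of order one then give $\sum_ie_i\wedge A_ix=0$, where $(e_i)$ is an orthonormal basis and the skew-symmetric maps $A_i$ are the components of $\tau_1$. So $\la A_ie_l,e_j\ra$ is symmetric in $(i,j)$ and skew-symmetric in $(l,j)$. Such a tensor is zero, and $\tau_1=0$.

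Finally, regard $\tau_2$ as a $4$-linear form $\tau(x,y,z,w)$. It is skew-symmetric in $(x,y)$ and in $(z,w)$, and it changes sign when the two pairs are exchanged. The vanishing of the bivector field means that $\tau(x,y,x,w)=0$, so $\tau$ is alternating. An alternating form does not change when the two pairs are exchanged. Hence $\tau_2=0$.
\end{proof}

\end{document}
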